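\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{An Elementary Approach to Dyadic Approximation\\ in the Middle-Third Cantor Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the convergence and divergence theorems of Allen, Chow, and Yu on dyadic approximation in the middle-third Cantor set. The original argument depends, through a theorem of Stewart, on Baker's theory of linear forms in logarithms. We replace this input by one application of the pigeonhole principle and one Vandermonde determinant. In a final section, which is not needed for these proofs, we show that the convergence half of Velani's conjecture holds without monotonicity.
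\end{abstract}

\section{Introduction}

\subsection{Background and statement of results}

Mahler \cite{Mahler} asked in 1984 how well the irrational points of the middle-third Cantor set $K$ can be approximated by rationals, taken either from $K$ or from outside it. The metric form of his question concerns the natural probability measure $\mu$ on $K$. This is the law of $\sum_{j\ge1}\xi_j3^{-j}$, where the $\xi_j$ are independent and uniform on $\{0,2\}$. It is also the restriction to $K$ of Hausdorff measure in dimension $\gamma=\log2/\log3$.

Weiss \cite{Weiss} showed that the very well approximable numbers are $\mu$-null, and Levesley, Salp, and Velani \cite{LSV} settled the problem for denominators that are powers of $3$. For powers of $2$, the object of study is
\[
W_2(\psi)=\{x\in[0,1]:\|2^nx\|<\psi(2^n)\text{ for infinitely many }n\in\N\},
\]
where $\psi:\N\to[0,\infty)$ and $\|\cdot\|$ is the distance to the nearest integer. Velani conjectured that, for monotonic $\psi$, the measure $\mu(W_2(\psi))$ is $0$ or $1$ according as $\sum_n\psi(2^n)$ converges or diverges. The first progress was made by Allen, Chow, and Yu \cite[Theorems 1.5 and 1.9]{ACY}, whose two main theorems we reprove here.

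\begin{theorem}[Main Convergence Theorem of \cite{ACY}]\label{conv}
Let $\psi:\N\to[0,\infty)$ be any function such that
\begin{equation}\label{series}
\sum_{n\ge16}\Bigl(2^{-\log n/(\log\log n\cdot\log\log\log n)}\psi(2^n)^\gamma+\psi(2^n)\Bigr)<\infty.
\end{equation}
Then $\mu(W_2(\psi))=0$.
\end{theorem}

\begin{theorem}[Main Divergence Theorem of \cite{ACY}]\label{div}
If $\psi(2^n)=2^{-\log\log n/\log\log\log n}$ for $n\ge16$, then $\mu(W_2(\psi))=1$.
\end{theorem}

\noindent The restriction $n\ge16$ serves only to make the iterated logarithms positive.

The proofs in \cite{ACY} rest on a lower bound for the number of digit changes of an integer in two bases. That bound is due to Stewart \cite{Stewart}, was extended in \cite{BCM}, and is deduced from A.~Baker's theory of linear forms in logarithms.

Later work obtained stronger conclusions for regular $\psi$ by averaging over $n$. S.~Baker \cite{Baker} proved full measure for $\psi(2^n)=n^{-0.01}$, which implies Theorem \ref{div}, by a variance computation that needs no linear forms in logarithms. Further results on power functions are in \cite{ABCY,DLWW}; see also \cite{Bandi}. Recently Chow and Yu \cite{CY} proved Velani's conjecture, again using Stewart's work. Their theorem assumes monotonicity, so it does not contain Theorem \ref{conv}, in which $\psi$ may be supported on an arbitrarily sparse set. We know of no earlier proof of Theorem \ref{conv} that does not rely on the theory of linear forms in logarithms.

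\subsection{Main ideas and preliminaries}

For $n\ge16$, $\theta\in\R$ and $\delta\ge0$, put
\[
A_n(\theta,\delta)=\{x\in\R:\|2^nx-\theta\|<\delta\},\qquad
\eta_n=\exp\Bigl(-\frac{\log n}{50\log\log n}\Bigr).
\]
Both theorems follow in a few lines from one upper bound.

\begin{proposition}\label{key}
For all large $n$ and all $\theta\in\R$,
\[
\mu(A_n(\theta,\delta))\ll
\begin{cases}
\delta&\text{if }\delta\ge\eta_n,\\
\eta_n^{1-\gamma}\delta^\gamma&\text{if }\delta<\eta_n.
\end{cases}
\]
\end{proposition}

From \cite{ACY} we keep the plan of converting ternary digits of $m2^n$ into Fourier decay, and then passing from a coarse scale to a fine one. From \cite{Stewart} we keep the idea of finding one useful digit in each of a geometric sequence of ranges. The main saving is in how these digits are found. Stewart works from the leading digits, which produces a linear form in three logarithms. We work from the trailing digits, so that the power of $3$ becomes a modulus, and we have only to exclude a congruence $a2^n\equiv b\pmod{3^k}$ with $a,b$ small. Moreover, we can afford to lose any fixed power of $\log n$ in $k$, as this affects only the constant $50$. So crude a statement can be proved from scratch in about a page, which we do in \S\ref{arith}.

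That statement, Lemma \ref{congruence}, is not itself new. It is a weak case of known estimates for two $p$-adic logarithms, such as that of Bugeaud and Laurent \cite{BL}, and $p$-adic estimates have been applied to digits before \cite{Bugeaud,BK}. Our proof of it is a stripped-down form of Schneider's method, with the binomial theorem in place of all the analysis. The determinant in Lemma \ref{zeros} is adapted from the zero estimate of Laurent, Mignotte, and Nesterenko \cite{LMN}.

The rest of the argument also shortens. We integrate the Fej\'er kernel against $\mu$, instead of counting endpoints of Cantor intervals as in \cite[\S2]{ACY}. For Theorem \ref{div} we apply Proposition \ref{key} to the complement of $W_2(\psi)$, so we need no lower bounds, overlap estimates or density lemma.

\medskip
\noindent\textbf{Notation.} We write $f\ll g$ or $f=O(g)$ if $|f|\le Cg$, and $f\asymp g$ if $f\ll g\ll f$. All implied constants are absolute, as is the threshold implicit in the word ``large''. We put $e(t)=e^{2\pi it}$ and $\hat\mu(t)=\int e(-tx)\,d\mu(x)$.
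\medskip

Apart from the convergence Borel--Cantelli lemma, we use two standard properties of $\mu$. The first is
\begin{equation}\label{regular}
\mu(B(z,r))\asymp r^\gamma\qquad(z\in K,\ 0<r\le1).
\end{equation}
Indeed, if $3^{-N}<r\le3^{1-N}$, then $B(z,r)$ contains one, and meets $O(1)$, of the intervals at stage $N$ of the construction of $K$. Each of these has measure $2^{-N}$.

For the second, recall that every integer $u$ has a unique \emph{balanced ternary} expansion $u=\sum_{i\ge0}\varepsilon_i3^i$ with $\varepsilon_i\in\{-1,0,1\}$. Let $\omega(u)$ be the number of non-zero digits. If $\varepsilon_{j-1}\ne0$, then $u/3^j$ is within $1/6$ of $\pm1/3$ modulo $1$, so $|\cos(\pi u/3^j)|\le\sqrt3/2$. The independence of the $\xi_j$ therefore gives
\begin{equation}\label{product}
|\hat\mu(t)|=\prod_{j\ge1}|\cos(2\pi t/3^j)|\le(\sqrt3/2)^{\omega(2t)}\qquad(t\in\Z).
\end{equation}

\section{Powers of two and the Cantor measure}

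\subsection{Powers of two modulo powers of three}\label{arith}

We first show that, modulo $3^k$, the graph of $x\mapsto4^x$ lies on a curve of small degree and height.

\begin{lemma}\label{aux}
Let $D,w\in\N$, and put $k=Dw$ and $L=w^2$. There is a non-zero $P\in\Z[X,Y]$, with $\deg_XP<D$, $\deg_YP<L$ and coefficients of absolute value at most $9^D$, such that
\[
P(x,4^x)\equiv0\pmod{3^k}\qquad(x=0,1,2,\ldots).
\]
\end{lemma}

\begin{proof}
Let $0\le i<D$ and $0\le j<L$. Since $3\mid4^j-1$, the binomial theorem gives
\[
x^i4^{jx}\equiv x^i\sum_{t=0}^{k-1}\binom xt(4^j-1)^t\pmod{3^k}.
\]
The right-hand side is an integer-valued polynomial in $x$ of degree less than $2k$, and hence an integer combination of $\binom x0,\ldots,\binom x{2k-1}$. So integer polynomials $P$ of the allowed degrees give rise to at most $(3^k)^{2k}=9^{k^2}$ functions $x\mapsto P(x,4^x)\bmod3^k$. The number of such $P$ with coefficients in $\{0,1,\ldots,9^D\}$ is $(9^D+1)^{DL}>9^{k^2}$. Two of them give the same function, and we take their difference.
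\end{proof}

Next we limit the exact zeros that a polynomial of these degrees can have.

\begin{lemma}\label{zeros}
Let $P\in\Z[X,Y]$ be non-zero, with $\deg_XP<D$ and $\deg_YP<L$. There are fewer than $DL$ integers $x$ for which some real $y\ne0$ satisfies
\begin{equation}\label{chain}
P(x+u,4^uy)=0\qquad(u=0,1,\ldots,L-1).
\end{equation}
\end{lemma}

\begin{proof}
Write $P=\sum_{j\in J}Q_j(X)Y^j$ with every $Q_j\ne0$, so that $1\le|J|\le L$. The polynomial
\[
\Delta(X)=\det\bigl(4^{uj}Q_j(X+u)\bigr)_{0\le u<|J|,\ j\in J}
\]
has degree at most $\sum_j\deg Q_j<DL$. Its coefficient in degree $\sum_j\deg Q_j$ is the product of the leading coefficients of the $Q_j$ and the Vandermonde determinant $\det((4^j)^u)$, so $\Delta\ne0$. If \eqref{chain} holds, then at $X=x$ the matrix annihilates the non-zero vector $(y^j)_{j\in J}$, so $x$ is a root of $\Delta$.
\end{proof}

If $2^n$ were congruent to a fraction of small height, then the congruences of Lemma \ref{aux} would yield more exact zeros than Lemma \ref{zeros} allows.

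\begin{lemma}\label{congruence}
Let $n$ be large, let $w=\lceil3\log n\rceil$, and let $h\in\N$ satisfy $hw^7\le n$. If $a,b$ are non-zero integers with $|a|,|b|\le3^h$, then
\[
a2^n\not\equiv b\pmod{3^{hw^7}}.
\]
\end{lemma}

\begin{proof}
Suppose that the congruence holds. Let $P=\sum c_{ij}X^iY^j$ be given by Lemma \ref{aux} with $D=hw^6$, so that $k=hw^7$ and $L=w^2$. For integers $0\le r<2hw^4$ and $0\le s<w^4$, consider the integer
\[
Z=a^{2sL}P\bigl(r+ns,\,4^r(b/a)^{2s}\bigr)
=\sum_{i<D,\ j<L}c_{ij}\,(r+ns)^i\,4^{rj}\,b^{2sj}a^{2s(L-j)}.
\]
As $b^2\equiv a^24^n\pmod{3^k}$, we have
\[
Z\equiv a^{2sL}P(r+ns,4^{r+ns})\equiv0\pmod{3^k}.
\]
On the other hand, $r+ns<n^2$, $rL<2D$ and $hsL<D$, and the sum has $DL\le D^2\le4^D$ terms. Since $n$ is large,
\[
|Z|\le4^D\cdot9^D\cdot n^{2D}\cdot16^D\cdot9^D\le n^{3D}<3^{wD}=3^k.
\]
Hence $Z=0$ for all these $r,s$. As $L\le hw^4$, it follows that \eqref{chain} holds for
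\[
x=r+ns,\qquad y=4^r(b/a)^{2s}\qquad(0\le r<hw^4,\ 0\le s<w^4).
\]
These values of $x$ are distinct, because $hw^4\le n$, and there are $hw^8=DL$ of them. This contradicts Lemma \ref{zeros}.
\end{proof}

\subsection{Fourier analysis}

\begin{lemma}\label{decay}
If $n$ is large and $m$ is an integer with $1\le m\le n$, then $|\hat\mu(m2^n)|\le\eta_n$.
\end{lemma}

\begin{proof}
Put $w=\lceil3\log n\rceil$ and $a=2m<3^w$, and write $a2^n=\sum_i\varepsilon_i3^i$ in balanced ternary. Let $h$ be an integer with $w\le h\le n/w^7$. The integer $b=\sum_{i<h}\varepsilon_i3^i$ satisfies $|b|<3^h$, and it is non-zero because $3^h\nmid a2^n$. By Lemma \ref{congruence}, some $\varepsilon_i$ with $h\le i<hw^7$ is non-zero. Taking $h=w^7,w^{14},w^{21},\ldots$ in turn, we find that
\[
\omega(a2^n)\ge\frac{\log n}{7\log w}-2.
\]
Now apply \eqref{product}, noting that $\log w\sim\log\log n$ and $\frac17\log(2/\sqrt3)>\frac1{50}$.
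\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
We may assume that $0<\delta\le1/2$. Put $M=\lfloor1/(2\delta)\rfloor\asymp1/\delta$. The normalised Fej\'er kernel
\[
F(t)=\Bigl(\frac{\sin\pi Mt}{M\sin\pi t}\Bigr)^2=\frac1M\sum_{|m|<M}\Bigl(1-\frac{|m|}M\Bigr)e(mt)
\]
is non-negative, and is at least $4/\pi^2$ when $\|t\|\le1/(2M)$. Integrating $F(2^nx-\theta)$ against $\mu$ gives
\begin{equation}\label{fejer}
\mu(A_n(\theta,\delta))\ll\delta+\max_{1\le m\le1/\delta}|\hat\mu(m2^n)|.
\end{equation}
If $\delta\ge\eta_n$, then $1/\delta\le n$, and the first case follows from Lemma \ref{decay}.

Now let $\delta<\eta_n$. For $p\in\Z$, let $I_p$ and $I_p'$ be the open intervals with centre $(p+\theta)/2^n$ and radii $\delta/2^n$ and $2\eta_n/2^n$, respectively. The $I_p'$ are disjoint, since $\eta_n\le1/4$ for large $n$. If $I_p$ contains a point $z\in K$, then $I_p\subseteq B(z,2\delta/2^n)$ and $B(z,\eta_n/2^n)\subseteq I_p'$, so \eqref{regular} gives
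\[
\mu(I_p)\ll(\delta/\eta_n)^\gamma\mu(I_p').
\]
This also holds if $I_p$ misses $K$. Summing over $p$ and using the first case, we obtain
\[
\mu(A_n(\theta,\delta))\ll(\delta/\eta_n)^\gamma\mu(A_n(\theta,2\eta_n))\ll\eta_n^{1-\gamma}\delta^\gamma.\qedhere
\]
\end{proof}

\section{Convergence theory}

\begin{proof}[Proof of Theorem \ref{conv}]
For large $n$, Proposition \ref{key} gives
\[
\mu\bigl(A_n(0,\psi(2^n))\bigr)\ll\eta_n^{1-\gamma}\psi(2^n)^\gamma+\psi(2^n).
\]
Since $\log\log\log n\to\infty$, we have $\eta_n^{1-\gamma}\le2^{-\log n/(\log\log n\cdot\log\log\log n)}$ for large $n$. By \eqref{series}, these measures have a finite sum, and the Borel--Cantelli lemma yields $\mu(W_2(\psi))=0$.
\end{proof}

\section{Divergence theory}

\begin{proof}[Proof of Theorem \ref{div}]
We use only that $\psi(2^n)\ge(\log n)^{-1/2}$ for large $n$. The sets
\[
E_N=\{x\in[0,1]:\|2^nx\|\ge\psi(2^n)\text{ for all }n\ge N\}
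\]
increase to $[0,1]\setminus W_2(\psi)$, so it suffices to show that $\mu(E_N)\to0$.

Let $N$ be large. Choose $q=2^\ell$, with $\ell\in\N$, such that $\sqrt{\log(2N)}\le q<2\sqrt{\log(2N)}$, and put $T=\lfloor(\log N)^{2/3}\rfloor$. Then $\ell T\le N$ and $q^{-T}\ge\eta_N$. If $x\in E_N$, then
\[
\|q^j2^Nx\|\ge\psi(2^{N+j\ell})\ge1/q\qquad(0\le j<T).
\]
Thus none of the first $T$ base-$q$ digits of the fractional part of $2^Nx$ is zero. It follows that $E_N$ is covered by $(q-1)^T$ sets of the form $A_N(\theta,q^{-T})$. By Proposition \ref{key},
\[
\mu(E_N)\ll(1-1/q)^T\le e^{-T/q},
\]
which tends to $0$ as $N\to\infty$.
\end{proof}

\section{Further discussion}

The proofs of Theorems \ref{conv} and \ref{div} are now complete. We close by showing that, with one more elementary lemma, the first term in \eqref{series} can be deleted. This gives the convergence half of a conjecture of S.~Baker \cite{Baker}. It also settles, for the convergence theory on $K$, the problem of dropping monotonicity raised in \cite[Remark 1.3]{ACY} and in \cite{CY}.

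\begin{theorem}\label{sharp}
Let $\theta_1,\theta_2,\ldots\in\R$, and let $\psi:\N\to[0,\infty)$ satisfy $\sum_n\psi(2^n)<\infty$. Then, for $\mu$-almost every $x$, the inequality $\|2^nx-\theta_n\|<\psi(2^n)$ holds for only finitely many $n$.
\end{theorem}

The point is that Lemma \ref{decay} can be greatly improved for all but very few $n$. That long runs of zeros survive multiplication by small powers of $2$ is also exploited in \cite{CY}. We use this fact as a gap principle, of the kind familiar from quantitative forms of Roth's theorem, in order to halve the number of non-zero digits repeatedly.

\begin{lemma}\label{few}
Let $N$ be large. There are at most $\exp(O((\log\log N)^2))$ positive integers $n\le N$ such that $\omega(a2^n)\le14\log N$ for some positive integer $a\le2N^2$.
\end{lemma}

\begin{proof}
For $\lambda\in\Q$ and an integer $d\ge0$, let $S(\lambda,d)$ be the set of positive integers $n\le N$ such that, for some positive integer $a_n\le2N^2$, the number $u_n=\lambda a_n2^n$ is an integer with
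\[
3\nmid u_n,\qquad|u_n|\le3^N,\qquad\omega(u_n)\le d.
\]
Put $f(d)=\max_\lambda|S(\lambda,d)|$, so that $f(0)=0$. Since $\omega(3u)=\omega(u)$, the integers to be counted lie in $S(1,\lfloor14\log N\rfloor)$. It therefore suffices to prove
\begin{equation}\label{recursion}
f(d)\ll d^2(\log N)\bigl(1+f(\lfloor d/2\rfloor)\bigr)\qquad(d\ge1),
\end{equation}
and to iterate this $O(\log\log N)$ times.

Fix $\lambda$. For each $n\in S(\lambda,d)$, fix a choice of $a_n$, and let $\ell_n\le N$ be the position of the leading digit of $u_n$. If $\ell_n<H$, then $(2N^2)^{-1}\le|\lambda|2^n\le3^{H+1}$, which confines $n$ to an interval of length $O(H+\log N)$. In particular, only $O(d\log N)$ values of $n$ have $\ell_n<24d\log N$, and we discard them.

For each remaining $n$, let $g$ be the power of $2$ with $2dg\le\ell_n<4dg$. Then $6\log N<g\le N$. The digits of $u_n$ in positions $0$ and $\ell_n$ are non-zero, so two successive non-zero digits lie in positions $p<p'$ with $p'-p\ge2g$. Cutting the expansion between them gives
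\[
u_n=v_n+3^{p'}z_n,\qquad3\nmid v_nz_n,\qquad|v_n|,|z_n|\le|u_n|,\qquad\omega(v_n)+\omega(z_n)\le d.
\]
With $i=\lfloor p'/g\rfloor<4d$, we have $p<(i-1)g$, so
\[
u_n\equiv v_n\pmod{3^{ig}},\qquad|v_n|<3^{(i-1)g}/2.
\]
Sort the $n$ into classes according to the triple $(g,i,\lfloor n/g\rfloor)$. Given $g$, the integer $n$ lies in an interval of length $O(dg)$, so there are $O(d^2\log N)$ classes.

Let $m\le n$ lie in the same class. From $a_mu_n=a_n2^{n-m}u_m$ we get
\[
a_mv_n\equiv a_n2^{n-m}v_m\pmod{3^{ig}}.
\]
As $n-m<g$ and $2N^22^g\le3^g$, both sides have absolute value less than $3^{ig}/2$, so they are equal. Thus $v_n/u_n$ is constant on the class. Hence so are $3^{p'}z_n/u_n$, its $3$-adic valuation $p'$, and $z_n/u_n$. In other words, $v_n=\lambda'a_n2^n$ and $z_n=\lambda''a_n2^n$, where $\lambda',\lambda''\in\Q$ depend only on the class. One of $\omega(v_n),\omega(z_n)$ is at most $\lfloor d/2\rfloor$, so the class lies in $S(\lambda',\lfloor d/2\rfloor)\cup S(\lambda'',\lfloor d/2\rfloor)$. This proves \eqref{recursion}.
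\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Write $A_n=A_n(\theta_n,\psi(2^n))$. Let $N$ be large and $N/2<n\le N$. If $n$ is not counted in Lemma \ref{few}, then \eqref{product} gives $|\hat\mu(m2^n)|\le N^{-2}$ for $1\le m\le N^2$. Taking $\delta=\psi(2^n)+N^{-2}$ in \eqref{fejer}, we get $\mu(A_n)\ll\psi(2^n)+N^{-2}$; this bound is trivial if $\delta>1/2$. For the other $n$, Proposition \ref{key} gives $\mu(A_n)\ll\psi(2^n)+\eta_n$. Hence
\[
\sum_{N/2<n\le N}\mu(A_n)\ll\sum_{N/2<n\le N}\psi(2^n)+\frac1N+\exp\Bigl(O((\log\log N)^2)-\frac{\log N}{60\log\log N}\Bigr).
\]
The last two terms are $O((\log N)^{-2})$. Summing as $N$ runs over the large powers of $2$ shows that $\sum_n\mu(A_n)<\infty$, and the Borel--Cantelli lemma finishes the proof.
\end{proof}

\end{document}
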